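\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\CSn}{\mathbb{C}S_n}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\noninv}{noninv}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\tab}[1]{\begin{smallmatrix}#1\end{smallmatrix}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short computation of the eigenvalues of\\ symmetrized shuffling operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} We give a short proof of Nadia Lafrenière's description of the eigenvalues of the symmetrized shuffling operators $\nu_k$, multiplicities included. All the $\nu_k$ are gathered into one polynomial. On each summand of an elementary decomposition of $\CSn$, this polynomial is proportional to a central element, so its eigenvalues can be read off without constructing eigenvectors.

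\medskip
\noindent\textbf{Résumé :} Nous donnons une courte preuve du théorème de Nadia Lafrenière sur les valeurs propres des opérateurs $\nu_k$ et leurs multiplicités. Tous les $\nu_k$ sont réunis en un seul polynôme. Sur chaque facteur d'une décomposition élémentaire de $\CSn$, ce polynôme est proportionnel à un élément central, ce qui donne ses valeurs propres sans construire de vecteurs propres.

\section{Context}

Take $k$ cards out of a deck and put them back in arbitrary places. The sum over all the ways of doing so is a linear operator $\nu_k$, which for $k=1$ is a multiple of the \textit{random-to-random shuffle}. Victor Reiner, Franco Saliola and Volkmar Welker showed that the $\nu_k$ commute and conjectured that their spectra are integral \cite{RSW}. Anton Dieker and Franco Saliola settled the case $k=1$ \cite{DS}. Nadia Lafrenière settled the general case, with a recursion on standard tableaux that gives every eigenvalue and its multiplicity \cite{L,Lthesis}. This recursion is the theorem we reprove.

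The simplest earlier proof we know of is due to Sarah Brauner, Patricia Commins, Darij Grinberg and Franco Saliola \cite{BCGS}, who work more generally in the Hecke algebra. They relate the shuffles on $n$ and on $n-1$ cards through a Jucys--Murphy element, and they use this relation to lift eigenvectors, projecting onto a Specht module each time a card is added. One must then know that the order of the lifts is irrelevant and that the lifts give a basis. For this they rely on the work of Ilani Axelrod-Freed, Sarah Brauner, Judy Hsin-Hui Chiang, Patricia Commins and Veronica Lang \cite{ABCCL}, which uses Young's seminormal units, a straightening lemma, a lemma on horizontal strips and the nullity of the random-to-top shuffle.

Our proof does away with the construction of this eigenbasis. Its algebraic part consists of two lemmas. Lemma~\ref{lem:insertion} is the relation of \cite{BCGS} for the symmetric group. We write it as a single factorization, valid for all $k$ at once, and prove it by asking whether the new card is among those that move. Lemma~\ref{lem:decomposition} splits $\CSn$ into induced modules, by counting permutations according to their fixed points. On each of these modules, the factorization identifies the generating polynomial of the $\nu_k$ with a multiple of a central element, and the eigenvalues follow.

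No earlier result about shuffles is assumed. In particular, the case $k=1$, the commutativity and the kernels all come out of the proof. We quote only classical facts: two properties of jeu de taquin, Pieri's rule, Jucys's theorem and, for decks with repeated cards, Young's rule. The use of insertion and deletion operators, and the idea of starting from the kernels for smaller decks, come from \cite{DS}. The role of the Jucys--Murphy elements was discovered in \cite{ABCCL,BCGS}. We do not treat the Hecke algebra.

The operators are defined in Section~\ref{sec:operators}. Section~\ref{sec:eigenvalues} contains the combinatorics of tableaux, the statement of the theorem and its consequences. The theorem is proved in Section~\ref{sec:proof}.

\section{Description of the operators}\label{sec:operators}

For a finite set $A$ of positive integers, let $M(A)$ be the complex vector space whose basis consists of the words using each letter of $A$ exactly once. Thus $M(\emptyset)=\mathbb{C}$ and $M([n])=\CSn$, where $[n]=\{1,\ldots,n\}$. Permutations act on words by renaming the letters; on $\CSn$, this is multiplication on the left.

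For $I\subseteq A$, the \textit{deletion} $\partial_I\colon M(A)\to M(A\setminus I)$ erases the letters of $I$. The \textit{insertion} $\sh_I\colon M(A\setminus I)\to M(A)$ is its transpose: $\sh_I w$ is the sum of all the words that give $w$ when the letters of $I$ are erased. We drop the braces around singletons. It is immediate that
\begin{itemize}
\item $\partial_{I\cup H}=\partial_I\partial_H$ and $\sh_{I\cup H}=\sh_I\sh_H$ when $I$ and $H$ are disjoint;
\item $\sigma\,\partial_I=\partial_{\sigma(I)}\,\sigma$ and $\sigma\sh_I=\sh_{\sigma(I)}\sigma$ for every renaming $\sigma$. In particular, $\sh_I w$ is fixed by the permutations of $I$.
\end{itemize}
The \textit{symmetrized shuffling operator} $\nu_k$ on $\CSn$ is
\begin{equation}\label{eq:nu}
\nu_k=\sum_{I\subseteq[n],\ |I|=k}\sh_I\partial_I .
\end{equation}
It commutes with the action of $S_n$. It is the identity for $k=0$ and vanishes for $k>n$.

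\begin{ex}
Grouping the terms according to the letter that moves,
\[\nu_1(123)=(123+213+231)+(213+123+132)+(312+132+123).\]
\end{ex}

\begin{rmq}
The coefficient of $\tau$ in $\nu_k(\sigma)$ counts the sets of $n-k$ letters that appear in the same order in $\sigma$ and in $\tau$. This is the number $\noninv_{n-k}(\sigma^{-1}\tau)$ of increasing subsequences of length $n-k$ in $\sigma^{-1}\tau$, so \eqref{eq:nu} agrees with the definition in \cite{L}.
\end{rmq}

\section{Eigenvalues}\label{sec:eigenvalues}

\subsection{Partitions, diagrams and tableaux}

We identify a partition with its diagram, drawn with the longest row on top. We write $f^\lambda$ for the number of standard tableaux of shape $\lambda$. It is both the dimension of the Specht module $S^\lambda$ and its multiplicity in the group algebra. For $\mu\subseteq\lambda$, the skew diagram $\lambda/\mu$ is a \textit{horizontal strip} if it has at most one cell in each column. The cell $p$ in row $i$ and column $j$ has \textit{diagonal index} $\diag(p)=j-i$. With $z$ an indeterminate, we set
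\[ c_{\lambda/\mu}=\prod_{p\in\lambda/\mu}\bigl(z+\diag(p)\bigr),\qquad c_\lambda=c_{\lambda/\emptyset},\qquad g_r=(z-1)(z-2)\cdots(z-r).\]
The polynomials $g_0=1,g_1,g_2,\ldots$ form a basis of $\mathbb{C}[z]$.

\subsection{Schützenberger's $\Delta$ operator}

Let $t$ be a standard tableau of size $n\geq1$. To obtain $\Delta(t)$, erase the entry $1$, slide the hole out of the tableau by jeu de taquin, and subtract $1$ from each entry. The cell lost by the shape is denoted $t/\Delta(t)$. An entry $i$ is an \textit{ascent} of $t$ unless $i+1$ lies in a lower row than $i$; in particular, $n$ is an ascent. We use two standard properties of jeu de taquin.
\begin{enumerate}
\item[(T1)] For $1\leq i<n$, the entry $i$ is an ascent of $\Delta(t)$ if and only if $i+1$ is an ascent of~$t$.
\item[(T2)] Fix $\lambda\vdash n$ and a standard tableau $s$ of shape $\mu\vdash n-j$. The number of standard tableaux $t$ of shape $\lambda$ that have $1,\ldots,j$ in the first row and satisfy $\Delta^j(t)=s$ is $1$ if $\lambda/\mu$ is a horizontal strip, and $0$ otherwise.
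\end{enumerate}
Property (T1) is the invariance of descents under slides. In (T2), $\Delta^j(t)$ is the rectification of the part of $t$ of shape $\lambda/(j)$. The number in question is therefore a Littlewood--Richardson coefficient \cite[Theorem A1.3.1]{Stanley}, whose value is given by Pieri's rule \cite[Theorem 7.15.7]{Stanley}.

\subsection{Desarrangement tableaux and types}

The \textit{desarrangement tableaux} are the empty tableau and the standard tableaux whose first ascent is even. Let $d^\mu$ be the number of those of shape $\mu$. The \textit{type} of $t$ is the least $j\geq0$ for which $\Delta^j(t)$ is a desarrangement tableau, and we write $\mu(t)$ for the shape of this tableau $\Delta^j(t)$. The next count is due to Reiner, Saliola and Welker \cite{RSW}; we include a proof.

\begin{prop}\label{prop:count}
The number of standard tableaux $t$ of shape $\lambda$ with $\mu(t)=\mu$ is $d^\mu$ if $\lambda/\mu$ is a horizontal strip, and $0$ otherwise.
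\end{prop}

\begin{proof}
By (T2), it is enough to show the following: if $\Delta^j(t)$ is a desarrangement tableau, then $\type(t)=j$ exactly when $1,\ldots,j$ lie in the first row of $t$. This is clear for $j=0$, so let $j\geq1$. The condition on the first row says that $1,\ldots,j-1$ are ascents of $t$. By (T1), it says that $1$ is an ascent of $\Delta^i(t)$ for all $0\leq i\leq j-2$.

Let $s$ be a non-empty standard tableau. If $1$ is an ascent of $s$, then $s$ is not a desarrangement tableau. Otherwise $\Delta$ lowers the first ascent by one, so exactly one of $s$ and $\Delta(s)$ is a desarrangement tableau. It follows that $\Delta^{j-1}(t)$ is not a desarrangement tableau. If the condition holds, neither is any $\Delta^i(t)$ with $i\leq j-2$, so the type is $j$. If it fails at some $i\leq j-2$, the type is at most $i+1<j$.
\end{proof}

\subsection{Main result: Eigenvalues of $\nu_k$}

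For a standard tableau $t$ of size $n$, set $v_0(t)=1$ and, for $k\geq1$,
\begin{equation}\label{eq:recursion}
v_k(t)=\begin{cases}
v_k(\Delta(t))+\bigl(n+1-k+\diag(t/\Delta(t))\bigr)\,v_{k-1}(\Delta(t)) & \text{if }\type(t)\geq k,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
There is a decomposition $\CSn=\bigoplus_t V_t$, indexed by the standard tableaux of size $n$, such that $V_t\cong S^{\shape(t)}$ and every $\nu_k$ acts on $V_t$ as the scalar $v_k(t)$. Hence each $t$ accounts for $f^{\shape(t)}$ copies of the eigenvalue $v_k(t)$. Moreover, with $\lambda=\shape(t)$ and $\mu=\mu(t)$,
\begin{equation}\label{eq:product}
\sum_{k=0}^n v_k(t)\,g_{n-k}=g_{|\mu|}\;c_{\lambda/\mu}.
\end{equation}
\end{thm}

The description of the spectrum by \eqref{eq:recursion} is the main theorem of \cite{L}. Extracting coefficients from \eqref{eq:product} gives the case $q=1$ of the closed formula in \cite{BCGS}.

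\begin{ex}\label{ex:four}
Three standard tableaux of size $4$ have type at least $2$. For them, \eqref{eq:product} reads as follows.
\[\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|l}
t&\mu(t)&g_{|\mu|}\,c_{\lambda/\mu}\\ \hline
\tab{1&2&3&4}&\emptyset& z(z+1)(z+2)(z+3)=g_4+16g_3+72g_2+96g_1+24g_0\\
\tab{1&2&3\\4}&(1,1)& g_2\cdot(z+1)(z+2)=g_4+10g_3+20g_2\\
\tab{1&2\\3\\4}&(1,1)& g_2\cdot(z+1)(z-2)=g_4+6g_3+4g_2
\end{array}\]
The coefficients of $g_2$ show that the non-zero eigenvalues of $\nu_2$ on $\mathbb{C}S_4$ are $72$, $20$ and $4$, with multiplicities $1$, $3$ and $3$.
\end{ex}

\begin{corl}\label{corl:integers}
The operators $\nu_k$ commute and their eigenvalues are non-negative integers. The eigenvalue $v_k(t)$ is positive exactly when $\type(t)\geq k$.
\end{corl}

\begin{proof}
The operators are simultaneously diagonalized, and \eqref{eq:recursion} produces integers. Suppose that $\type(t)\geq k\geq1$. By Proposition~\ref{prop:count}, $t$ has at least $k$ columns. It then has at most $n+1-k$ rows, so $n+1-k+\diag(t/\Delta(t))\geq1$. Since $\type(\Delta(t))\geq k-1$, induction on $n$ gives $v_k(t)>0$.
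\end{proof}

\subsection{Decks with repeated cards}

The shuffle $\nu_k$ can be described in terms of positions alone. It therefore also acts on the span $M^\alpha$ of the words of \textit{content} $\alpha\vdash n$, which are the words with $\alpha_i$ copies of the letter $i$. Let $m_{\lambda,\alpha}$ be the number of semistandard tableaux of shape $\lambda$ and content $\alpha$. It is non-zero exactly when $\lambda\unrhd\alpha$ in the dominance order. We recover the second theorem of \cite{L}.

\begin{corl}
On $M^\alpha$, each standard tableau $t$ of shape $\lambda\vdash n$ accounts for $m_{\lambda,\alpha}$ copies of the eigenvalue $v_k(t)$ of $\nu_k$. The non-zero eigenvalues thus come from the tableaux of type at least $k$ and shape $\lambda\unrhd\alpha$.
\end{corl}

\begin{proof}
Cut $[n]$ into blocks of sizes $\alpha_1,\alpha_2,\ldots$ and replace each letter by the index of its block. This map $\CSn\to M^\alpha$ commutes with $\nu_k$, and it restricts to an isomorphism on the vectors fixed by the Young subgroup $S_\alpha$. By Young's rule \cite[Section 2.11]{Sagan} and Frobenius reciprocity, the fixed vectors in $V_t$ form a space of dimension $m_{\lambda,\alpha}$.
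\end{proof}

\section{How it works: From shuffles to a central element}\label{sec:proof}

Let $J_i=(1\ i)+(2\ i)+\cdots+(i{-}1\ i)$ be the $i$-th \textit{Jucys--Murphy element}, with $J_1=0$. The proof compares two operators on $\CSn$ with polynomial coefficients:
\[ N_n=\sum_{k=0}^n g_{n-k}\,\nu_k=\sum_{I\subseteq[n]}g_{n-|I|}\sh_I\partial_I
\qquad\text{and}\qquad Z_n=(z+J_n)\cdots(z+J_1).\]
We need two classical facts from representation theory.
\begin{enumerate}
\item[(R1)] \textit{Jucys's theorem} \cite{Jucys}. For $\lambda\vdash n$, the element $Z_n$ acts on $S^\lambda$ as the scalar $c_\lambda$. In particular, $Z_n$ is central.
\item[(R2)] \textit{Pieri's rule} \cite[Sections 7.15 and 7.18]{Stanley}. For $\mu\vdash m\leq n$, the induced module $\Ind_{S_m\times S_{n-m}}^{S_n}(S^\mu\otimes\mathbf{1})$ is the direct sum of one copy of $S^\lambda$ for each $\lambda\vdash n$ such that $\lambda/\mu$ is a horizontal strip.
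\end{enumerate}

\subsection{Inserting one card}

\begin{lem}\label{lem:insertion}
On $\mathbb{C}S_{n-1}$, we have $N_n\sh_n=(z+J_n)\sh_n N_{n-1}$.
\end{lem}

\begin{proof}
Fix a word $w\in S_{n-1}$. For $H\subseteq[n-1]$, set $y_H=\sh_n\sh_H\partial_Hw$. The set of letters moved in $\sh_nw$ is of the form $H\cup n$ or $H$, and we claim that
\begin{align}
\sh_{H\cup n}\partial_{H\cup n}\,\sh_nw&=n\,y_H,\label{eq:moved}\\
\sh_H\partial_H\,\sh_nw&=y_H+\sum_{b\in H}(b\ n)\,y_{H\setminus b}.\label{eq:unmoved}
\end{align}
The first equation holds because $\partial_n\sh_nw=nw$. For the second, insert $n$ in $w$ and then erase $H$. The insertions at the front, or just after a letter outside $H$, add up to $\sh_n\partial_Hw$. The insertion just after $b\in H$ leaves $n$ in the place of $b$, and so gives $(b\ n)\,\partial_{H\setminus b}w$. Applying $\sh_H$, and using $\sh_H\,(b\ n)=(b\ n)\sh_n\sh_{H\setminus b}$, we get \eqref{eq:unmoved}.

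Multiply \eqref{eq:moved} by $g_{n-1-|H|}$ and \eqref{eq:unmoved} by $g_{n-|H|}=(z-n+|H|)\,g_{n-1-|H|}$. Summing over $H$ and collecting the terms in each $y_H$ gives
\[N_n\sh_nw=\sum_{H\subseteq[n-1]}g_{n-1-|H|}\Bigl(z+|H|+\sum_{b\in[n-1]\setminus H}(b\ n)\Bigr)y_H.\]
Each of the $|H|$ transpositions $(b\ n)$ with $b\in H$ fixes $y_H$. The expression in parentheses therefore acts on $y_H$ as $z+J_n$, and the sum equals $(z+J_n)\sh_nN_{n-1}w$.
\end{proof}

\subsection{Splitting the group algebra}

Let $K(A)\subseteq M(A)$ be the space of vectors killed by $\partial_a$ for every $a\in A$. For each $m\geq0$, fix a decomposition of the $S_m$-module $K([m])$ into simple summands. For $m\leq n$ and each such summand $U$, let $W_U$ be the submodule of $\CSn$ generated by $\sh_{[n]\setminus[m]}U$.

\begin{lem}\label{lem:decomposition}
We have $\CSn=\bigoplus_UW_U$, where $U$ runs over the chosen summands of the $K([m])$ with $0\leq m\leq n$. Moreover, $W_U\cong\Ind_{S_m\times S_{n-m}}^{S_n}(U\otimes\mathbf{1})$.
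\end{lem}

\begin{proof}
Give $M(A)$ the Hermitian product for which the words are orthonormal. Since $\sh_a$ is adjoint to $\partial_a$,
\begin{equation}\label{eq:perp}
K(A)^\perp=\sum_{a\in A}\sh_aM(A\setminus a).
\end{equation}
By induction, $M(A)=\sum_{B\subseteq A}\sh_{A\setminus B}K(B)$. Taking $A=[n]$ and renaming letters, we see that the $W_U$ span $\CSn$. Also, $\sh_{[n]\setminus[m]}$ commutes with $S_m$ and its values are fixed by the permutations of $[n]\setminus[m]$. Hence $W_U$ is a quotient of the stated induced module, whose dimension is $\binom nm\dim U$. Both assertions will therefore follow from the inequality $\sum_m\binom nm\dim K([m])\leq n!$.

Let $D_m$ be the number of permutations of $[m]$ without fixed points. As $\sum_m\binom nmD_m=n!$, it suffices to show that $\dim K([m])\leq D_m$. Given $\sigma\in S_m$, start each cycle at its minimum, list the cycles by decreasing minimum, and erase the parentheses. The resulting word $\hat\sigma$ determines $\sigma$, since the cycles start at its left-to-right minima. If $\sigma$ fixes $a$, then all the letters before $a$ in $\hat\sigma$ are larger than $a$, and the next letter, if there is one, is smaller. Moving $a$ in either direction thus makes the word lexicographically smaller, so $\hat\sigma$ is the largest word in $\sh_a\partial_a\hat\sigma$. By \eqref{eq:perp}, we have found $m!-D_m$ vectors of $K([m])^\perp$ with distinct largest words. They are linearly independent, so $\dim K([m])\leq D_m$.
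\end{proof}

\begin{rmq}
The module $K([m])$ is the derangement representation of Jacques Désarménien and Michelle Wachs \cite{DW}, and the modules induced from it appear in \cite{RSW} as the factors of a filtration of $\CSn$. The map $\sigma\mapsto\hat\sigma$ is Dominique Foata's fundamental transformation. The argument with largest words is an easy case of the triangularity behind David Radford's theorem on shuffles of Lyndon words \cite{Radford}.
\end{rmq}

\subsection{Reading off the eigenvalues}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textit{The scalars.} Let $U\cong S^\mu$ be one of the summands of $K([m])$, let $u\in U$, and set $x=\sh_n\cdots\sh_{m+1}u$. Since $\partial_Iu=0$ for $I\neq\emptyset$, we have $N_mu=g_mu$. As $J_i$ commutes with $\sh_l$ for $i<l$, repeated use of Lemma~\ref{lem:insertion} gives
\[N_n\,x=g_m\,(z+J_n)\cdots(z+J_{m+1})\,x.\]
By (R1), $Z_m\,x=c_\mu\,x$, and therefore
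\[c_\mu\,N_n\,x=g_m\,Z_n\,x.\]
Both $N_n$ and $Z_n$ commute with $S_n$, so this last equation holds for every $x\in W_U$. By Lemma~\ref{lem:decomposition} and (R2), $W_U$ is the sum of one copy of $S^\lambda$ for each horizontal strip $\lambda/\mu$ with $\lambda\vdash n$. By (R1), $N_n$ acts on that copy as $g_m\,c_\lambda/c_\mu=g_m\,c_{\lambda/\mu}$.

\textit{The multiplicities.} Let $\kappa^\mu$ be the multiplicity of $S^\mu$ in $K([m])$, where $m=|\mu|$. Count the copies of $S^\lambda$ just found, and count the standard tableaux of shape $\lambda$ by Proposition~\ref{prop:count}. This gives
\[\sum_\mu\kappa^\mu=f^\lambda=\sum_\mu d^\mu,\]
where both sums run over the $\mu$ for which $\lambda/\mu$ is a horizontal strip. One of these is $\lambda$ itself and the others are smaller, so $\kappa^\lambda=d^\lambda$ by induction on $|\lambda|$. By Proposition~\ref{prop:count} again, the copies of $S^\lambda$ that come from a given $\mu$ can be labelled $V_t$, where $t$ runs over the standard tableaux of shape $\lambda$ with $\mu(t)=\mu$. Then $\CSn=\bigoplus_tV_t$, and $N_n$ acts on $V_t$ as the polynomial $F_t=g_{|\mu|}\,c_{\lambda/\mu}$.

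\textit{The recursion.} Write $F_t=\sum_{k=0}^na_k(t)\,g_{n-k}$, and set $a_k(t)=0$ for $k>n$. The $g_r$ being linearly independent, $\nu_k$ acts on $V_t$ as $a_k(t)$. It remains to see that $a_k(t)=v_k(t)$. Since $F_t$ is monic of degree $n$, we have $a_0(t)=1$. Since $g_{|\mu|}$ divides $F_t$ and every $g_r$ with $r\geq|\mu|$, we have $a_k(t)=0$ for $k>n-|\mu|=\type(t)$. Finally, if $\type(t)\geq k\geq1$, then $\mu(\Delta(t))=\mu(t)$, so $F_t=(z+\delta)\,F_{\Delta(t)}$ with $\delta=\diag(t/\Delta(t))$. Using $(z+\delta)\,g_r=g_{r+1}+(r+1+\delta)\,g_r$ and comparing the coefficients of $g_{n-k}$, we obtain
\[a_k(t)=a_k(\Delta(t))+(n+1-k+\delta)\,a_{k-1}(\Delta(t)),\]
which is \eqref{eq:recursion}.
\end{proof}

\end{document}
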